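\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dth}{d_{Th}}
\newcommand{\env}{\mathbf{Env}}
\newcommand{\outenv}{\mathbf{Out}}
\newcommand{\inenv}{\mathbf{In}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\lbd}{\mathrm{Lbd}}
\newcommand{\rbd}{\mathrm{Rbd}}
\newcommand{\bnd}{\mathrm{Bd}}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\crl}{\mathcal{CRL}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\least}{\mathfrak m}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\title[Envelopes via stretch lines]{Envelopes of the Thurston metric via stretch lines}
\author{Claude}
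\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using harmonic stretch lines, Pan and Wolf proved that the union of all Thurston geodesics from one point of Teichm\"uller space to another varies continuously with the two points, and that it is a cone over a cone.

We prove both theorems without harmonic maps. Continuity follows in about a page from Thurston's construction of geodesics and a lemma on train tracks. Convexity of length functions in shear coordinates then gives the shape, and shows in addition that every envelope is a closed ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Two points $X,Y$ of Teichm\"uller space are usually joined by many geodesics of Thurston's asymmetric metric \cite{Th}. The union of these geodesics is the \emph{envelope} $\env(X,Y)$. Rafi asked whether it depends continuously on $X$ and $Y$, and Gu\'eritaud asked for its shape \cite[Problems 3.4 and 3.2]{Su}. Both questions were answered by Dumas--Lenzhen--Rafi--Tao \cite{DLRT} for the once-punctured torus, and by Pan--Wolf \cite{PW} for closed surfaces.

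The proofs in \cite{PW} rest on the existence, uniqueness and continuity of harmonic stretch lines, established in \cite{PWray}. For continuity, Pan and Wolf parametrize out-envelopes by straightened laminations, prove that out-envelopes vary continuously, reduce to a dense subset of the envelope, and run a shadowing algorithm with a nested sequence of error bounds.

Our aim is to show that Thurston's own stretch lines suffice. The idea is that a Hausdorff limit of envelopes is closed under stretching towards $Y$. To see this at a point $W$ of the limit, we approximate $W$ by points whose maximally stretched laminations are as large as possible. A stretch line can leave an envelope only where that lamination grows, so stretch lines issuing from these points stay inside for a definite time. Since every point of $\env(X,Y)$ is reached from $X$ by finitely many stretches, the limit is all of $\env(X,Y)$.

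\subsection{Main results}
Throughout, $S$ is a closed orientable surface of genus $g\ge2$, and $\T(S)$ is its Teichm\"uller space. The first result is \cite[Theorem 1.1]{PW}.

\begin{theorem}[Continuity]\label{thm:cont}
If $X_n\to X$ and $Y_n\to Y$ in $\T(S)$, then $\env(X_n,Y_n)\to\env(X,Y)$ in the Hausdorff topology.
\end{theorem}

To describe shapes, write $\Lambda(X,Y)$ for the maximally stretched lamination from $X$ to $Y$, with the convention $\Lambda(X,X)=S$. Put
\[
\outenv(X,\lambda)=\{Z:\Lambda(X,Z)=\lambda\},\qquad
\inenv(Y,\lambda)=\{Z:\Lambda(Z,Y)=\lambda\}.
\]
For $X\ne Y$ and $\lambda=\Lambda(X,Y)$, the \emph{left} and \emph{right boundaries} of the envelope are
\[
\lbd=\env(X,Y)\setminus\outenv(X,\lambda),\qquad
\rbd=\env(X,Y)\setminus\inenv(Y,\lambda),
\]
and $\bnd=\lbd\cap\rbd$. In \cite{PW} these sets are defined through extendability of harmonic stretch segments. Lemma \ref{lem:ext} checks that the two definitions agree.

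\begin{theorem}[Shapes]\label{thm:shape}
Let $X\neq Y$ and $\lambda=\Lambda(X,Y)$.
\begin{enumerate}[(i)]
\item $\env(X,Y)$ is a geodesic segment exactly when $\lambda$ is maximal among chain recurrent laminations.
\item $\env(X,Y)$ is the closure of $\outenv(X,\lambda)\cap\inenv(Y,\lambda)$.
\item $\env(X,Y)$ is a cone over $\lbd$, and also a cone over $\rbd$.
\item Each of $\lbd$ and $\rbd$ is a cone over $\bnd$.
\item $\env(X,Y)$ is contractible.
\item For some $n\geq0$, the envelope is homeomorphic to a closed $(n+1)$-ball, with $\lbd$ and $\rbd$ as the two hemispheres of its boundary and $\bnd\cong S^{n-1}$ as the equator.
\end{enumerate}
\end{theorem}

Here $S^{-1}$ is empty, and the cone over the empty set is a point. Items (i)--(v) are \cite[Theorem 1.3]{PW}. Item (vi) is left open in \cite[\S4.2]{PW}. Our cone structures are homeomorphisms. Unlike those built in \cite{PW}, their rays are not claimed to be geodesics. We do not revisit the results of \cite{PW} on straightened laminations or on the Thurston boundary.

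\subsection{Related results}
That the maximally stretched lamination can grow only boundedly often is the reason Thurston's construction of geodesics terminates. Pan and Wolf use the same fact to stop their shadowing algorithm \cite[\S5.1]{PW}, and the extremal choice in Lemma \ref{lem:key} is a substitute for that algorithm.

Faces of the unit sphere of the Thurston norm are described by Bar-Natan--Ohshika--Papadopoulos \cite{BOP}, and Ohshika--Papadopoulos show that they vary continuously \cite[Proposition 2.10]{OP}. The proof of that proposition uses, with a brief justification, essentially our Lemma \ref{lem:extension}. We prove the lemma by adding weights on a train track, a device also used in \cite[Lemma 3.2]{PW}. Corollary \ref{cor:flow} is the integrated form of \cite[Lemma 2.6]{OP}.

For Theorem \ref{thm:shape} we also use the convexity theorem of Bestvina--Bromberg--Fujiwara--Souto \cite{BBFS} and Th\'eret \cite{Ther}. The coordinates of \S\ref{sec:coord} are modelled on the pulling triangulation of a polytope with ordered vertices.

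\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls what we need from Thurston. Section \ref{sec:cont} proves Theorem \ref{thm:cont} and uses nothing from the later sections. Section \ref{sec:out} shows that out-envelopes are convex in shear coordinates, and Section \ref{sec:shape} proves Theorem \ref{thm:shape}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Thurston metric}
All maps between hyperbolic structures on $S$ are homotopic to the identity. The least Lipschitz constant of a map $X\to Y$ is
\[
e^{\dth(X,Y)}=\sup_\gamma \ell_\gamma(Y)/\ell_\gamma(X),
\]
where $\gamma$ runs over simple closed curves \cite[Theorem 8.5]{Th}. A map attaining it is \emph{optimal}. The metric $\dth$ is geodesic. Its outgoing balls define the usual topology and have compact closure \cite{PT}. Thus
\[
\env(X,Y)=\{Z:\dth(X,Z)+\dth(Z,Y)=\dth(X,Y)\}
\]
is compact. By the triangle inequality,
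\begin{equation}\label{eq:nest}
Z\in\env(X,Y),\ W\in\env(Z,Y)\iff W\in\env(X,Y),\ Z\in\env(X,W).
\end{equation}

\subsection{Geodesic laminations}
We refer to \cite{CEG,PH} for this material. Laminations are nonempty and geodesic, and they form a compact space in the Hausdorff topology. A lamination is \emph{chain recurrent} if it is a limit of simple multicurves. Supports of measured laminations are examples. A lamination is \emph{complete} if its complementary regions are ideal triangles. Both conditions are closed. Let $\crl$ be the compact space of chain recurrent laminations, and let $\M\subset\crl$ be the compact subspace of complete ones.

Every $\nu\in\crl$ lies in some $\mu\in\M$. By compactness it is enough to see this for a multicurve. Since $S$ is closed, a multicurve is a limit in $\ML(S)$ of measured laminations with complete support, and any Hausdorff limit of these supports contains it. So $\M$ is the set of maximal elements of $\crl$.

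A lamination $\nu$ consists of finitely many minimal sublaminations and finitely many further leaves. Let $c(\nu)$ be the total number of these pieces. It is bounded in terms of $g$, and $\nu\subsetneq\nu'$ implies $c(\nu)<c(\nu')$. Let $c(S)$ be an integer larger than all these values.

We write $\nu\wedge\nu'$ for the union of the chain recurrent laminations contained in $\nu\cap\nu'$.

\subsection{Maximally stretched laminations}
A Lipschitz map $f$ \emph{stretches} a lamination if, in the universal cover, it sends each leaf onto the corresponding leaf and multiplies distances along it by $\mathrm{Lip}(f)$. For complete $\mu$, let $(\phi_\mu^t)_{t\in\mathbb R}$ be Thurston's stretch flow on $\T(S)$.

\begin{theorem}[Thurston \cite{Th}]\label{thm:Th}
For $X\ne Y$ there is a lamination $\Lambda(X,Y)\in\crl$ such that the following hold.
\begin{enumerate}[\upshape(T1)]
\item Every optimal map $X\to Y$ stretches $\Lambda(X,Y)$. A map $X\to Y$ that stretches some $\nu\in\crl$ is optimal, and then $\nu\subset\Lambda(X,Y)$.
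\item If $X_n\to X$ and $Y_n\to Y$, then $\Lambda(X,Y)$ contains every subsequential limit of $\Lambda(X_n,Y_n)$.
\item For $\mu\in\M$ and $t>0$, we have $\dth(X,\phi^t_\mu X)=t$ and $\Lambda(X,\phi_\mu^tX)=\mu$.
\item If $\mu$ is any complete lamination containing $\Lambda(X,Y)$, then $\phi_\mu^tX\in\env(X,Y)$ for some $t>0$.
\end{enumerate}
\end{theorem}

For (T1) see \cite[Theorems 8.2 and 8.5]{Th} and \cite[\S9]{GK}. Item (T2) is \cite[Theorem 8.4]{Th}, and (T3) is the construction of \cite[\S4]{Th}. Item (T4) is the inductive step in the proof of \cite[Theorem 8.5]{Th}. With our convention, (T2) and the second sentence of (T1) also hold for $X=Y$.

\begin{lemma}\label{lem:add}
We have $Z\in\env(X,Y)$ if and only if $\Lambda(X,Z)\cap\Lambda(Z,Y)$ contains a chain recurrent lamination. If this holds and $X\neq Y$, then
\[
\Lambda(X,Y)=\Lambda(X,Z)\wedge\Lambda(Z,Y).
\]
\end{lemma}

\begin{proof}
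We may assume $Z\ne X,Y$. Take optimal maps $f:X\to Z$ and $h:Z\to Y$. If both stretch $\nu\in\crl$, then so does $h\circ f$, with constant $\mathrm{Lip}(h)\mathrm{Lip}(f)$. By (T1), $Z\in\env(X,Y)$ and $\nu\subset\Lambda(X,Y)$. Conversely, if $Z\in\env(X,Y)$, then $h\circ f$ is optimal with that constant, so it stretches $\Lambda(X,Y)$. This forces both $f$ and $h$ to stretch $\Lambda(X,Y)$, and (T1) applies again.
\end{proof}

\subsection{Concatenation of stretch lines}

\begin{lemma}\label{lem:exit}
Let $\mu\in\M$. The times $t\ge0$ with $\phi^t_\mu X\in\env(X,Y)$ form an interval $[0,T]$. For $t\in[0,T]$, we have $\Lambda(\phi_\mu^tX,Y)\subset\mu$ if and only if $t<T$.
\end{lemma}

\begin{proof}
The times form a compact interval because stretch lines are geodesics. Let $Z=\phi_\mu^tX$ with $t\le T$. By \eqref{eq:nest}, $t<T$ exactly when $\phi_\mu^sZ\in\env(Z,Y)$ for some $s>0$. By (T3), Lemma \ref{lem:add} and (T4), this is equivalent to $\Lambda(Z,Y)\subset\mu$.
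\end{proof}

We call $T$ the \emph{exit time} and $\phi_\mu^TX$ the \emph{exit point}. If $\Lambda(X,Y)\subset\mu$, the two lemmas give
\begin{equation}\label{eq:grow}
T>0\qquad\text{and}\qquad\Lambda(X,Y)\subsetneq\Lambda(\phi_\mu^TX,Y).
\end{equation}
Repeating this step from the exit point, we reach $Y$ after boundedly many steps. Hence $X$ is joined to $Y$ by a \emph{broken stretch path}: a geodesic made of finitely many stretch segments along members of $\M$ that contain $\Lambda(X,Y)$.

\begin{corollary}\label{cor:flow}
The map $(\mu,t,X)\mapsto\phi^t_\mu X$ is continuous on $\M\times[0,\infty)\times\T(S)$.
\end{corollary}

\begin{proof}
Let $(\mu_n,t_n,X_n)\to(\mu,t,X)$. The points $\phi_{\mu_n}^{t_n}X_n$ stay in a compact set. Any accumulation point $Y$ satisfies $\dth(X,Y)=t$ and, by (T2), $\mu\subset\Lambda(X,Y)$. So a broken stretch path from $X$ to $Y$ can only use $\mu$, and $Y=\phi_\mu^tX$.
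\end{proof}

\section{Continuity of envelopes}\label{sec:cont}

\subsection{Extending laminations}

\begin{lemma}\label{lem:extension}
Let $\mu\in\M$, and let $\nu_n\in\crl$ be a sequence all of whose subsequential limits lie in $\mu$. Then there are $\mu_n\in\M$ with $\nu_n\subset\mu_n$ and $\mu_n\to\mu$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Collapse a thin neighbourhood of $\mu$ along its ties to a nearly geodesic train track $\tau$ (see \cite[\S1.6]{PH}). Then $\tau$ carries every lamination contained in some open neighbourhood $N$ of $\mu$. If the collapsed neighbourhood is thin enough, train paths stay uniformly close to their geodesic representatives. We may therefore assume that every lamination carried by $\tau$ and running over all its branches is within Hausdorff distance $\epsilon$ of $\mu$. A multicurve close to $\mu$ gives a weight system $w$ on $\tau$ that is positive on every branch.

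Let $\alpha\subset N$ be a multicurve, with weight system $a$. For $\delta>0$, the measured lamination with weights $a+\delta w$ runs over all branches, so its support is within $\epsilon$ of $\mu$. As $\delta\to0$, these measured laminations tend to $\alpha$ in $\ML(S)$. A Hausdorff limit of their supports is thus a chain recurrent lamination that contains $\alpha$ and is within $\epsilon$ of $\mu$. Taking one more limit, we get the same conclusion for every chain recurrent $\nu\subset N$ in place of $\alpha$.

Since $\nu_n\subset N$ for large $n$, and $\epsilon$ is arbitrary, there are $\nu_n'\in\crl$ with $\nu_n\subset\nu_n'$ and $\nu_n'\to\mu$. Choose any $\mu_n\in\M$ containing $\nu_n'$. Every subsequential limit of $\mu_n$ contains the complete lamination $\mu$, and hence equals it.
\end{proof}

\subsection{Limits of envelopes}

\begin{lemma}\label{lem:key}
Suppose that $X_n\to X$ and $Y_n\to Y$, and that $E_n=\env(X_n,Y_n)$ converges to a compact set $E$. If $W\in E$ and $\Lambda(W,Y)\subset\mu\in\M$, then $\phi_\mu^tW\in E$ for all small $t>0$.
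\end{lemma}

\begin{proof}
Consider all ways of choosing a subsequence of indices, and points $W_n\in E_n$ along it, such that $W_n\to W$ and $c(\Lambda(W_n,Y_n))$ is constant. Fix a choice for which this constant is largest.

As $\Lambda(W,Y)\subset\mu$, we have $W\ne Y$, so $W_n\neq Y_n$ for large $n$. By (T2) and Lemma \ref{lem:extension}, there are $\mu_n\in\M$ containing $\Lambda(W_n,Y_n)$ with $\mu_n\to\mu$. Let $T_n$ be the exit time of the ray $\phi_{\mu_n}^tW_n$ from $\env(W_n,Y_n)\subset E_n$, and let $W_n'$ be the exit point.

By \eqref{eq:grow}, $c(\Lambda(W_n',Y_n))>c(\Lambda(W_n,Y_n))$. If $T_n\to0$ along a subsequence, then $W_n'\to W$ along it, contrary to our choice. So $T_n\geq t_0$ for some $t_0>0$. For $0\le t\le t_0$, the points $\phi_{\mu_n}^tW_n$ lie in $E_n$, and they converge to $\phi_\mu^tW$ by Corollary \ref{cor:flow}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}
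The sets $\env(X_n,Y_n)$ lie in one compact ball. It therefore suffices to show that the Hausdorff limit $E$ of any convergent subsequence equals $\env(X,Y)$. Clearly $X\in E$, and $E\subset\env(X,Y)$ by continuity of $\dth$.

Let $Z\in\env(X,Y)$. Take a broken stretch path from $X$ to $Z$, and let $W$ be its last point in the closed set $E$. Suppose $W\ne Z$. Then the path continues from $W$ as $\phi_\mu^tW$ for some $\mu\in\M$, and it stays in $\env(W,Z)\subset\env(W,Y)$. Lemma \ref{lem:exit} gives $\Lambda(W,Y)\subset\mu$. By Lemma \ref{lem:key}, the path remains in $E$ beyond $W$, a contradiction. Hence $Z\in E$. \qed

\section{Out-envelopes}\label{sec:out}

For $\nu\in\crl$, let
\[
\J(A,\nu)=\{Z:\nu\subset\Lambda(A,Z)\}.
\]
This set contains $A$ and $\outenv(A,\nu)$. By Lemma \ref{lem:add}, if $B\in\J(A,\nu)$ then $\J(B,\nu)\subset\J(A,\nu)$.

\subsection{Stretch coordinates}\label{sec:coord}
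The compact metric space $\M$ is totally disconnected \cite{ZB}, so it embeds in $\mathbb R$. Fix an embedding and order $\M$ accordingly. For $\nu\in\crl$, let $\least(\nu)$ be the least element of $\M$ containing $\nu$.

The map $\least$ is continuous. Indeed, let $\nu_n\to\nu$. Any subsequential limit of $\least(\nu_n)$ contains $\nu$, so it is at least $\least(\nu)$. It is at most $\least(\nu)$ by Lemma \ref{lem:extension} applied to $\mu=\least(\nu)$.

Call a sequence $\mu_1<\dots<\mu_k$ in $\M$ \emph{admissible} if, for each $i$, we have $\mu_i=\least(\nu_i)$ for some chain recurrent $\nu_i\subset\mu_i\cap\dots\cap\mu_k$. Let $\A$ be the set of measures $m=\sum t_i\delta_{\mu_i}$ with admissible support and $t_i>0$, together with $0$, in the weak topology. Put
\[
|m|=\sum t_i,\qquad
\Phi_m=\phi_{\mu_k}^{t_k}\circ\dots\circ\phi_{\mu_1}^{t_1},\qquad
\Lambda(m)=\mu_1\wedge\dots\wedge\mu_k,
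\]
with $\Lambda(0)=S$. By Lemma \ref{lem:add}, for every $A$,
\[
\dth(A,\Phi_mA)=|m|\qquad\text{and}\qquad\Lambda(A,\Phi_mA)=\Lambda(m).
\]
Likewise each $\lambda_i=\mu_i\wedge\dots\wedge\mu_k$ is chain recurrent, and it lies between $\nu_i$ and $\mu_i$. With $\lambda_{k+1}=S$, it follows that
\begin{equation}\label{eq:adm}
\mu_i=\least(\lambda_i)\qquad\text{and}\qquad\lambda_{i+1}\not\subset\mu_i.
\end{equation}
In particular the $\lambda_i$ increase strictly, so $k$ is bounded.

Any sequence in $\A$ of bounded mass therefore has a subsequence along which $k$ is constant and all the $\mu_i$, $\nu_i$ and $t_i$ converge. In the limit, some weights may vanish and some adjacent atoms may merge. Since $\least$ is continuous, what remains is admissible. So the sets $\{|m|\le r\}$ are compact. Let $\A_\nu$ be the closed subset of measures all of whose atoms contain $\nu$.

\begin{proposition}\label{prop:coord}
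For each $A$, the map $m\mapsto\Phi_mA$ is a homeomorphism $\A\to\T(S)$. It takes $\A_\nu$ onto $\J(A,\nu)$.
\end{proposition}

\begin{proof}
Given $B$, start at $A_0=A$. While $A_{i-1}\neq B$, stretch along $\mu_i=\least(\Lambda(A_{i-1},B))$ up to the exit point $A_i$ from $\env(A_{i-1},B)$, and let $t_i$ be the exit time. The laminations $\Lambda(A_{i-1},B)$ increase, and $\Lambda(A_i,B)\not\subset\mu_i$. So the $\mu_i$ increase strictly and form an admissible sequence. This proves surjectivity.

If $B=\Phi_mA$, then \eqref{eq:adm} and Lemma \ref{lem:exit} show that the procedure returns $m$. This proves injectivity. Continuity follows from Corollary \ref{cor:flow}, applied along subsequences as above, because $\phi_\mu^0=\mathrm{id}$ and $\phi_\mu^s\phi_\mu^t=\phi_\mu^{s+t}$. The map is proper since $\dth(A,\Phi_mA)=|m|$.
\end{proof}

\subsection{Shear coordinates}
For complete $\mu$, the shearing cocycle $\sigma_\mu$ is a homeomorphism from $\T(S)$ onto an open convex cone in a vector space of dimension $6g-6$. We call it the \emph{$\mu$-chart}. In this chart, the length of any measured lamination supported in $\mu$ is linear \cite{Bon}, and the length of every simple closed curve is convex. Convexity is proved in \cite{BBFS} when $\mu$ has finitely many leaves, and in \cite[Theorem 1.1]{Ther} in general. (The general case also follows from \cite{BBFS} and the next lemma, since finite-leaved complete laminations are dense among complete ones \cite{CEG}.)

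If complete laminations $\mu_n$ converge to $\mu$, then for large $n$ their vector spaces are all identified with the space of real weight systems on one train track approximating $\mu$. The weight of a branch is the shear between the two triangles on either side of it.

\begin{lemma}\label{lem:chart}
With this identification, $\sigma_{\mu_n}\to\sigma_\mu$ and $\sigma_{\mu_n}^{-1}\to\sigma_\mu^{-1}$ locally uniformly.
\end{lemma}

\begin{proof}
Let $Z_n\to Z$. Normalize the universal covers so that the lifts $\tilde\mu_n$, realized in $Z_n$, converge to the lift $\tilde\mu$, realized in $Z$. Fix a geodesic arc $\kappa$ joining the two triangles of $\tilde\mu$ on either side of a branch.

The shear between these triangles is a sum over the components of $\kappa\setminus\tilde\mu$ \cite[\S2]{Bon}, and each term depends continuously on the triangle containing that component. Apart from the two end terms, each term is, up to sign, the change along the component of the Busemann function of the spike it crosses. It is therefore bounded by the length of the component.

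Since $\kappa\cap\tilde\mu$ has measure zero, finitely many components, including the two end ones, fill all but $\epsilon$ of the length of $\kappa$. For large $n$, the corresponding components of $\kappa\setminus\tilde\mu_n$ fill all but $2\epsilon$, and their terms converge. So the two shears differ by at most $3\epsilon+o(1)$. This proves the first assertion. The second follows by the usual degree argument, since all the maps are open embeddings.
\end{proof}

\subsection{Convexity of out-envelopes}

\begin{lemma}\label{lem:convex}
Let $\nu\in\crl$ and $\nu\subset\mu\in\M$. The following hold in the $\mu$-chart.
\begin{enumerate}[(i)]
\item Each $\J(A,\nu)$ is convex.
\item If $B$ lies strictly between $A$ and $C$ on a line, and $\nu\subset\Lambda(B,C)$, then $\nu\subset\Lambda(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is a simple closed curve. Then $\nu\subset\Lambda(A,B)$ if and only if $(\ell_\gamma/\ell_\nu)(B)\le(\ell_\gamma/\ell_\nu)(A)$ for all $\gamma$. Each function $\ell_\gamma-r\ell_\nu$ is convex, which gives (i). If such a function vanishes at $B$ and is nonpositive at $C$, then it is nonnegative at $A$, which gives (ii). For a multicurve, argue with each component.

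In general, choose multicurves $\alpha_n\to\nu$. By Lemma \ref{lem:extension}, choose $\mu_n\in\M$ containing $\alpha_n$ with $\mu_n\to\mu$. For any point $V$, each point of $\J(V,\nu)$ is a limit of points of $\J(V,\alpha_n)$. To see this, take a broken stretch path from $V$ to the point, replace its laminations by approximations containing $\alpha_n$, and apply Corollary \ref{cor:flow}.

For (i), approximate two points of $\J(A,\nu)$ in this way and join the approximations in the $\mu_n$-chart. For (ii), approximate $C$ by $C_n\in\J(B,\alpha_n)$, and take $A_n\to A$ on the line through $C_n$ and $B$ in the $\mu_n$-chart. In both cases, Lemma \ref{lem:chart} and (T2) let us pass to the limit.
\end{proof}

The next lemma and item (ii) of the proposition after it appear, with a different proof, in \cite[\S2]{PW}.

\begin{lemma}\label{lem:near}
Let $A\ne B$ and $\nu=\Lambda(A,B)$. Every point of $\J(A,\nu)$ close enough to $A$ lies in $\env(A,B)$.
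\end{lemma}

\begin{proof}
Choose a compact core $C$ of $S\setminus\nu$ containing all points at distance at least $\frac12\log3$ from $\nu$. A complete geodesic in $S\setminus\nu$ must meet $C$. Indeed, a lift of it has an ideal triangle on each side within its complementary region, and the lift of $C$ connects the centres of these triangles. So every lamination strictly containing $\nu$ meets $C$. By (T2), there is $\epsilon>0$ such that $\dth(A,W)<\epsilon$ and $\nu\subset\Lambda(W,B)$ together imply $\Lambda(W,B)=\nu$.

Let $Z\in\J(A,\nu)$ with $\dth(A,Z)<\epsilon$. Let $W$ be the last point in $\env(A,B)$ of a broken stretch path from $A$ to $Z$. Then $\Lambda(W,B)=\nu$, and all laminations of the path contain $\nu$. By (T4), $W=Z$.
\end{proof}

\begin{proposition}\label{prop:interior}
Let $A\neq B$ and $\nu=\Lambda(A,B)\subset\mu\in\M$.
\begin{enumerate}[(i)]
\item In the $\mu$-chart, $\outenv(A,\nu)$ is the relative interior of $\J(A,\nu)$.
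\item Every $Z$ close enough to $B$ with $\nu\subset\Lambda(Z,B)$ lies in $\env(A,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=\J(A,\nu)$, and let $K^\circ$ be its relative interior. The convex sets $\J(V,\nu)$ are all homeomorphic to $\A_\nu$, so they have the same dimension. Hence two of them have the same affine hull whenever one contains the other. It follows that
\begin{equation}\label{eq:hull}
Z\in K,\ \ \nu\subset\Lambda(Z',Z)\quad\Longrightarrow\quad Z'\text{ lies in the affine hull of }K.
\end{equation}

Let $Z\in\outenv(A,\nu)$. Since $K^\circ$ accumulates at $A$, Lemma \ref{lem:near} gives a point $A'\in K^\circ\cap\env(A,Z)$. Then $Z=\Phi_mA'$ with $m\in\A_\nu$. The map $\Phi_m$ is a continuous injection of $K$ into itself. By invariance of domain it sends $K^\circ$ into $K^\circ$, so $Z\in K^\circ$.

Conversely, let $Z\in K^\circ$. Write $B=\Phi_mA$ and put $Z'=\Phi_{\epsilon m}^{-1}Z$, so that $\Lambda(Z',Z)=\nu$. For small $\epsilon>0$, \eqref{eq:hull} gives $Z'\in K$. Then $Z'\in\env(A,Z)$, and so $Z\neq A$ and $\nu\subset\Lambda(A,Z)\subset\Lambda(Z',Z)=\nu$. This proves (i).

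For (ii), note that $B\in K^\circ$. So $Z\in K$ by \eqref{eq:hull}, and Lemma \ref{lem:add} applies.
\end{proof}

\begin{corollary}\label{cor:line}
Let $\mu\in\M$, and let $B$ lie strictly between $A$ and $C$ in the $\mu$-chart. If $\Lambda(B,C)\subset\mu$, then $\Lambda(A,B)=\Lambda(B,C)$.
\end{corollary}

\begin{proof}
Put $\nu=\Lambda(B,C)$. Lemmas \ref{lem:convex}(ii) and \ref{lem:add} give $\Lambda(A,C)=\nu$. So $C$ is a relative interior point of the convex set $\J(A,\nu)$, which contains $A$. Hence $B$ is a relative interior point too.
\end{proof}

\section{Shapes of envelopes}\label{sec:shape}

Fix $X\ne Y$, and write $\lambda=\Lambda(X,Y)$, $E=\env(X,Y)$ and $K=\J(X,\lambda)$. By Proposition \ref{prop:interior}, in the chart of any $\mu\in\M$ containing $\lambda$, the set $\lbd$ is the part of $E$ on the relative boundary of $K$. In particular $\lbd$ is compact.

\subsection{Extendability}
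Call a geodesic line \emph{homogeneous} if $\Lambda(V,W)$ is the same for all pairs of its points with $V$ before $W$. Harmonic stretch lines are homogeneous. In \cite{PW}, a point $Z\in E$ is a right boundary point if the harmonic stretch line from $X$ through $Z$ meets $E$ only between $X$ and $Z$, and left boundary points are defined symmetrically. The following version of \cite[Lemma 4.4]{PW} shows that this gives our sets $\rbd$ and $\lbd$. It is used for nothing else.

\begin{lemma}\label{lem:ext}
Let $Z\in E$. A homogeneous line from $X$ through $Z$ meets $E$ only between $X$ and $Z$ if and only if $\Lambda(Z,Y)\ne\lambda$. A homogeneous line from $Z$ through $Y$ meets $E$ only between $Z$ and $Y$ if and only if $\Lambda(X,Z)\neq\lambda$.
\end{lemma}

\begin{proof}
Consider the first line. A point $V\in E$ before $X$ would have $\lambda\subset\Lambda(X,V)\cap\Lambda(V,X)$, which is impossible since $\env(X,X)=\{X\}$. If a point $W\in E$ comes after $Z$, then $W\in\env(Z,Y)$. So $\Lambda(Z,Y)\subset\Lambda(Z,W)=\Lambda(X,Z)$, and $\Lambda(Z,Y)=\lambda$ by Lemma \ref{lem:add}. Conversely, if $\Lambda(Z,Y)=\lambda$, the line continues inside $\env(Z,Y)$ by Lemma \ref{lem:near}. The second statement is proved in the same way, using Proposition \ref{prop:interior}(ii).
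\end{proof}

\subsection{Coordinates on the envelope}
A stretch line may run along $\lbd$. To avoid this, we use rays issuing from interior points of $K$. For $\mu\in\M$ containing $\lambda$, let $P_\mu=\phi_\mu^1Y$, a point outside $E$. By Lemma \ref{lem:add},
\[
\Lambda(Z,P_\mu)=\Lambda(Z,Y)\wedge\mu\qquad\text{for }Z\in E.
\]
Taking $Z=X$ shows that $P_\mu$ lies in the relative interior of $K$.

\begin{lemma}\label{lem:ray}
Let $Z\in E$. In the $\mu$-chart, the ray from $P_\mu$ through $Z$ meets $E$ in a compact, possibly degenerate, segment. Let $a_\mu(Z)$ be its end nearer to $P_\mu$ and $b_\mu(Z)$ its other end.
\begin{enumerate}[(i)]
\item The only point of $\lbd$ on the segment is $b_\mu(Z)$, and it depends continuously on $(\mu,Z)$.
\item If $W,W'$ lie on the segment and $W'$ is strictly farther from $P_\mu$, then $\Lambda(W',Y)=\Lambda(W,Y)\wedge\mu$.
\item $Z\ne a_\mu(Z)$ if and only if $\Lambda(Z,Y)\subset\mu$.
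\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\in E$ lie on the ray, and let $W'\in\T(S)$ lie beyond it. Corollary \ref{cor:line} gives $\Lambda(W',W)=\Lambda(W,Y)\wedge\mu\supset\lambda$. By Lemma \ref{lem:add}, $\Lambda(W',Y)$ is this same lamination, which proves (ii). It also follows that $W'\in E$ if and only if $W'\in K$.

Now $K$ is convex and $E$ is compact. So the ray meets $E$ in a compact segment, whose far end is the point where the ray leaves $K$. Since $P_\mu$ is interior to $K$, this is the only point of the ray on the relative boundary of $K$. If $(\mu_n,Z_n)\to(\mu,Z)$, any accumulation point of $b_{\mu_n}(Z_n)$ lies in $\lbd$. By Corollary \ref{cor:flow} and Lemma \ref{lem:chart}, it also lies on the ray from $P_\mu$ through $Z$. This proves (i).

If $Z\ne a_\mu(Z)$, then $\Lambda(Z,Y)\subset\mu$ by (ii). Conversely, let $\nu=\Lambda(Z,Y)\subset\mu$. The segment from $Z$ to $P_\mu$ lies in the convex set $\J(Z,\nu)$. By Lemma \ref{lem:near}, an initial piece of it lies in $\env(Z,Y)\subset E$.
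\end{proof}

For $0\le r\le1$, define $\psi_\mu^r:E\to E$ in the $\mu$-chart by
\[
\psi_\mu^r(Z)=rZ+(1-r)\,b_\mu(Z).
\]
This is continuous in $(\mu,r,Z)$. It satisfies $\psi_\mu^1=\mathrm{id}$ and $\psi_\mu^r\psi_\mu^{r'}=\psi_\mu^{rr'}$, and it fixes $\lbd$ pointwise. For $Z\notin\lbd$, we have $\psi_\mu^r(Z)\in\lbd$ exactly when $r=0$.

Given $m=\sum_{i=1}^kt_i\delta_{\mu_i}\in\A_\lambda$ with $|m|\le1$, put $s_{k+1}=1$, $s_i=s_{i+1}-t_i$ and $r_i=s_i/s_{i+1}$. This matches the possible weights bijectively with the tuples $(r_i)\in[0,1)\times(0,1)^{k-1}$. Define
\[
G(m)=\psi_{\mu_1}^{r_1}\circ\dots\circ\psi_{\mu_k}^{r_k}(Y),\qquad G(0)=Y.
\]

\begin{proposition}\label{prop:G}
The map $G:\{m\in\A_\lambda:|m|\le1\}\to E$ is a homeomorphism. It satisfies $\Lambda(G(m),Y)=\Lambda(m)$, and $G(m)\in\lbd$ if and only if $|m|=1$.
\end{proposition}

\begin{proof}
Put $Z_k=Y$ and $Z_{i-1}=\psi_{\mu_i}^{r_i}(Z_i)$. None of $Z_1,\dots,Z_k$ lies in $\lbd$, so $Z_{i-1}\ne Z_i$. The point $Z_0=G(m)$ lies in $\lbd$ exactly when $r_1=0$, that is, when $|m|=1$. By Lemma \ref{lem:ray}(ii), $\Lambda(Z_{i-1},Y)=\mu_i\wedge\dots\wedge\mu_k$. Then \eqref{eq:adm} and Lemma \ref{lem:ray}(iii) give
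\begin{equation}\label{eq:rec}
\mu_i=\least(\Lambda(Z_{i-1},Y)),\qquad Z_i=a_{\mu_i}(Z_{i-1}).
\end{equation}
So $Z_0$ determines $m$, and $G$ is injective.

Conversely, start from any $Z_0\in E$ and iterate \eqref{eq:rec} as long as $Z_{i-1}\neq Y$. By Lemma \ref{lem:ray}, $Z_i\ne Z_{i-1}$, and $\Lambda(Z_i,Y)$ contains $\Lambda(Z_{i-1},Y)$ but does not lie in $\mu_i$. So the process reaches $Y$, and the $\mu_i$ form an admissible sequence. For $i\ge1$, the point $Z_i$ is not the far end of its segment, so $Z_i\notin\lbd$. Hence $Z_{i-1}=\psi_{\mu_i}^{r_i}(Z_i)$ with $0\le r_i<1$, and $r_i>0$ for $i\geq2$. Thus $G$ is surjective.

For continuity, let $m_n\to m$. Pass to a subsequence along which $k$ is constant and the atoms, weights and ratios converge, to $\mu_i$, $t_i$ and $r_i$. Then $G(m_n)\to\psi_{\mu_1}^{r_1}\cdots\psi_{\mu_k}^{r_k}(Y)$, and $s_i=r_is_{i+1}$ still holds. A factor with $t_i=0$ has no effect: either $r_i=1$, or $s_{i+1}=0$ and the point on which it acts already lies in $\lbd$. Adjacent factors with the same lamination combine by multiplying their ratios. So the limit is $G(m)$. The domain of $G$ is compact, and hence $G$ is a homeomorphism.
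\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}
Let $D=\{m\in\A_\lambda:|m|=1\}$ and $\partial D=\{m\in D:\Lambda(m)\neq\lambda\}$. Scaling a measure by a positive factor preserves $\Lambda(m)$. So Proposition \ref{prop:G} exhibits $E$ as the cone with apex $Y$ over $\lbd=G(D)$, and $\rbd$ as the subcone over $\bnd=G(\partial D)$.

We claim that $(D,\partial D)$ is homeomorphic to a closed ball with its boundary sphere. Fix $\mu\in\M$ containing $\lambda$, and a measured lamination $\beta$ supported in $\lambda$. For $Z\in K$ we have $\ell_\beta(Z)=e^{\dth(X,Z)}\ell_\beta(X)$. By Proposition \ref{prop:coord}, the map $m\mapsto\Phi_mX$ identifies the compact set $D$ with
\[
K\cap\{\ell_\beta=e\,\ell_\beta(X)\}.
\]
In the $\mu$-chart, this is a section of the convex set $K$ by a hyperplane. The hyperplane meets the relative interior $\outenv(X,\lambda)$ of $K$, namely at $\Phi_{m/|m|}X$, where $Y=\Phi_mX$. Therefore the section is a compact convex set, of some dimension $n\geq0$, whose relative interior is its intersection with $\outenv(X,\lambda)$. This proves the claim.

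So $\lbd$ is an $n$-ball with boundary $\bnd\cong S^{n-1}$. The point $X$ lies in $\lbd\setminus\bnd$, so $\lbd$ is the cone with apex $X$ over $\bnd$. In terms of joins,
\[
E\cong\{Y\}*\{X\}*\bnd,\qquad \lbd\cong\{X\}*\bnd,\qquad\rbd\cong\{Y\}*\bnd,
\]
all under a single homeomorphism. This proves (iii)--(vi).

By Lemma \ref{lem:add}, $\outenv(X,\lambda)\cap\inenv(Y,\lambda)$ equals $E\setminus(\lbd\cup\rbd)$. This is the interior of the ball, which proves (ii).

Finally, if $\lambda\in\M$, then $D=\{\delta_\lambda\}$ and $n=0$. In that case $E$ is an arc with ends $X$ and $Y$, and so it is a geodesic segment. If $\lambda\notin\M$, then $\delta_\mu\in\partial D$, so $n\geq1$ and $E$ has dimension at least two. This proves (i). \qed

\end{document}
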